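\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bn}{\mathbf n}
\newcommand{\Zg}{\mathscr Z}
\DeclareMathOperator{\ad}{ad}
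\DeclareMathOperator{\Ad}{Ad}

\title[Closed subgroups of Banach--Lie groups]{Cartan's theorem and the zero-dimensional subgroups of Banach--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartan's closed subgroup theorem fails in Banach spaces. We show that, for closed subgroups of Banach--Lie groups having small invariant neighbourhoods, this commutative failure is the only one: such a subgroup is locally an extension of a closed local subgroup of a Banach space by a Banach--Lie group. The result covers every norm-closed group of unitaries or of linear isometries. Our theorems include the following.

(i) If $a,b$ are skew-adjoint elements of norm less than $1/20$ in a unital $C^*$-algebra, then the norm-closed group generated by $e^a$ and $e^b$ contains $e^{t[a,b]}$ for every real $t$.

(ii) A totally disconnected norm-closed group of linear isometries of a Banach space has an open abelian normal subgroup.

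(iii) A Banach--Lie group with small invariant neighbourhoods has a non-discrete closed zero-dimensional subgroup if and only if its Lie algebra has an abelian subalgebra isomorphic to $c_0$.

(iv) A connected closed subgroup of an arbitrary Banach--Lie group is a compact Lie group if and only if it has no infinite closed zero-dimensional subgroups.

We also answer a question of Dikranjan and Shakhmatov on locally minimal abelian groups.
\end{abstract}

\maketitle

{\em Throughout, groups are Hausdorff, Lie algebras are real, and ``Lie group'' without a prefix means a finite-dimensional one.}

A topological group $G$ is called:
\begin{itemize}
\item {\em balanced\/} if it has a base at $1$ consisting of conjugation invariant sets;
\item {\em NSS\/} if some neighbourhood of $1$ contains no non-trivial subgroup;
\item {\em UFSS\/} (uniformly free from small subgroups \cite{E}) if, for some neighbourhood $V$ of $1$, the sets $V_n=\{x:x,x^2,\dots,x^n\in V\}$ form a base at $1$;
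\item {\em locally minimal\/} \cite{MP} if some neighbourhood of $1$ is not a neighbourhood of $1$ in any strictly coarser Hausdorff group topology.
\end{itemize}

The norm of a Banach--Lie algebra is always scaled so that $\|[a,b]\|\le\|a\|\,\|b\|$. We write $U_r$ for the open ball of radius $r$ about $0$, and $U=U_{1/10}$. The letter $K$ denotes a Banach--Lie group with Lie algebra $\fk$. For a closed subgroup $G$ of $K$ we put
$$
L(G)=\{a\in\fk:\exp(\R a)\subseteq G\},\qquad \Gamma_r(G)=\{a\in U_r:\exp a\in G\}.
$$
We call $G$ a {\em Lie subgroup\/} if $\Gamma_r(G)\subseteq L(G)$ for some $r>0$. In this case $G$ is a Banach--Lie group in the subspace topology.

\begin{fact}[see \cite{Bou,Neeb}]\label{basic}
{\rm (a)} $K$ is complete, and $\exp$ maps some ball $U_r$ homeomorphically onto an open subset of $K$.

{\rm (b)} $L(G)$ is a closed $\Ad(G)$-invariant subalgebra of $\fk$.

{\rm (c)} Every locally compact subgroup of $K$ is a finite-dimensional Lie subgroup \cite[Theorem IV.3.16]{Neeb}.
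\end{fact}

By (a), closed subgroups of $K$ are complete UFSS groups. They are also locally minimal \cite{ACDD,MP}.

In a Banach--Lie algebra, the Baker--Campbell--Hausdorff series defines an analytic product $a*b$ on the set $\|a\|+\|b\|<\log2$ \cite[Ch.~II, \S7]{Bou}. Continuous homomorphisms preserve it, and $\exp(a*b)=\exp a\exp b$ in $K$. For $a,b,c\in U$ one has
\begin{gather}
\|a*b-a-b\|\le\|[a,b]\|,\label{bch}\\
(a*(-b))*(b*(-c))=a*(-c).\label{assoc}
\end{gather}
Indeed, in Dynkin's formula the term of degree two is $[a,b]/2$, and every non-zero bracket of higher degree has $\pm[a,b]$ innermost. With $\rho=1/10$, the higher terms thus contribute at most
$$
\tfrac13\rho^{-2}\bigl(-\log(2-e^{2\rho})-2\rho-4\rho^2\bigr)\|[a,b]\|\le0.35\,\|[a,b]\|.
$$
This gives \eqref{bch}. The two sides of \eqref{assoc} are analytic on $U^3$ and agree near $0$.

\section{Closed subgroups in finite and infinite dimensions}

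By the theorem of von Neumann and Cartan, closed subgroups of Lie groups are Lie subgroups. Hence every Lie group has the following property, studied by Dikranjan and Shakhmatov \cite{DS}:
\begin{itemize}
\item[($\Zg$)] all closed zero-dimensional subgroups are discrete.
\end{itemize}
They proved that $\Zg$ characterizes Lie groups among locally compact groups, among locally $\omega$-bounded groups, and among locally minimal, locally precompact abelian groups. All their characterizations assume some form of local precompactness, and they asked what remains without it. More precisely, they asked whether a locally minimal, sequentially complete abelian group without infinite closed zero-dimensional subgroups is a Lie group \cite[Question 9.3]{DS}, and when a locally minimal complete metric group with $\Zg$ is a Lie group \cite[Question 9.4]{DS}.

The basic locally minimal complete groups that are not locally compact are the closed subgroups of Banach--Lie groups, and for them Cartan's theorem is false. In Hofmann's example, the integer-valued functions form an arcwise connected closed subgroup $G$ of $L^2[0,1]$ with $L(G)=\{0\}$; see \cite[Remark IV.3.17]{Neeb}. For Banach spaces, the property $\Zg$ is completely understood.

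\begin{fact}[{\cite[Theorem 4.1]{ADG}}]\label{ADGfact}
The additive group of a Banach space satisfies $\Zg$ if and only if the space has no subspace isomorphic to $c_0$.
\end{fact}

Finding criteria for a closed subgroup to be a Lie subgroup is a basic problem of infinite-dimensional Lie theory; see \cite[\S4]{AN}. The known criteria require additional structure, such as local compactness, definition by polynomial equations of bounded degree \cite{HK}, or a manifold structure on the quotient \cite{AN}.

Two kinds of subgroups of the unitary group of a $C^*$-algebra have been analysed. In a {\em discrete\/} subgroup, the elements close to $1$ commute. This is the classical argument of Frobenius and Bieberbach for Jordan's theorem; see Alekseev and Thom \cite{AT}. The closed {\em normal\/} subgroups of the identity component were described by Robert \cite{Rob} and by Ando and Doucha \cite{AD}. In the first case the iterated commutators terminate, and in the second one can conjugate by the one-parameter subgroups of the ambient group. Neither tool is available for a general closed subgroup.

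\section{Main results}

Our first theorem produces one-parameter subgroups from two elements of an arbitrary closed subgroup. Its constant does not depend on the ambient group.

\begin{theorem}\label{main}
Let $G$ be a closed subgroup of a Banach--Lie group, and let $a,b\in\Gamma_{1/10}(G)$ satisfy
\begin{equation}\label{bounded}
\sup_{n\in\Z}\|e^{n\ad a}b\|<1/10.
\end{equation}
Then $\exp(t[a,b])\in G$ for every $t\in\R$.
\end{theorem}

For balanced groups this leads to a closed subgroup theorem. To state it we need a definition.

\begin{definition}
Let $0<r\le1/10$. A {\em closed local subgroup of radius $r$\/} of a Banach--Lie algebra is a relatively closed subset $\Lambda$ of $U_r$ such that $0\in\Lambda=-\Lambda$ and $(\Lambda*\Lambda)\cap U_r\subseteq\Lambda$. It has {\em no segments\/} if there is no $v\ne0$ with $tv\in\Lambda$ for all sufficiently small $t\in\R$.
\end{definition}

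A Banach space is regarded as an abelian Lie algebra, so that $*$ is its addition.

\begin{theorem}\label{structure}
Let $G$ be a balanced closed subgroup of a Banach--Lie group. For every sufficiently small $r>0$, the closed linear span $\fl$ of $\Gamma_r(G)$ has the following properties:
\begin{itemize}
\item[(i)] $[\fl,\fl]\subseteq L(G)\subseteq\fl$;
\item[(ii)] if $\pi:\fl\to E=\fl/L(G)$ is the quotient map, then $\Lambda=\pi(\Gamma_r(G))$ is a closed local subgroup without segments of the Banach space $E$, and $\Gamma_r(G)=\pi^{-1}(\Lambda)\cap U_r$.
\end{itemize}
If $\Ad(G)$ consists of isometries, then one can take $r=1/10$.
\end{theorem}

Both theorems are proved in Section \ref{S:main}. Example \ref{Heis} shows that neither \eqref{bounded} nor balancedness can be omitted.

Note that $\pi(y*z)=\pi(y)+\pi(z)$. So $G$ is locally an extension of the commutative group $\Lambda$ by the local Banach--Lie group of $L(G)$. Hofmann's example shows that $\Lambda$ may be non-discrete.

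A {\em local character\/} of $G$ is a continuous real function $\varphi$ on a neighbourhood $W$ of $1$ such that $\varphi(gh)=\varphi(g)+\varphi(h)$ whenever $g,h,gh\in W$. In the absence of local characters, Cartan's theorem holds in its classical form.

\begin{corollary}\label{Cartan}
Let $G$ be a balanced closed subgroup of a Banach--Lie group. If every local character of $G$ vanishes near $1$, then $G$ is a Lie subgroup.
\end{corollary}

\begin{proof}
Take a small $r$ in Theorem \ref{structure}. Each $f\in E^*$ defines a local character $\exp y\mapsto f(\pi(y))$. So $E^*$ is the union of the closed subspaces $\{f:f(\pi(\Gamma_{r/k}(G)))=\{0\}\}$, $k\ge1$. By Baire's theorem one of them is $E^*$. For this $k$ we get $\Gamma_{r/k}(G)\subseteq L(G)$.
\end{proof}

At the other extreme we obtain Jordan's theorem, with total disconnectedness in place of discreteness.

\begin{corollary}\label{Jordan}
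A totally disconnected balanced closed subgroup $G$ of a Banach--Lie group has an open abelian normal subgroup. If $G$ is a totally disconnected norm-closed group of linear isometries of a Banach space, then any two $g,h\in G$ with $\|g-1\|,\|h-1\|\le1/21$ commute.
\end{corollary}

\begin{proof}
Since $L(G)=\{0\}$, the algebra $\fl$ is abelian. An invariant neighbourhood of $1$ contained in $\exp\Gamma_r(G)$ generates the required subgroup. For the second statement, let $K$ be the group of invertible operators and norm $\fk$ by twice the operator norm. Then $\Ad(G)$ consists of isometries, and the logarithms of $g$ and $h$ have operator norm at most $\log(21/20)<1/20$.
\end{proof}

The next corollary is a dimension-free form of the density criterion that goes back to Kuranishi \cite{Kur}; see also \cite{BG}.

\begin{corollary}\label{Kuranishi}
Suppose that $\Ad(K)$ consists of isometries. Let $S\subseteq U$, and let $\fs$ be the closed subalgebra of $\fk$ generated by $S$. Then the closed subgroup generated by $\exp S$ contains $\exp[\fs,\fs]$. In particular, if $K$ is connected and $[\fs,\fs]$ is dense in $\fk$, then $\exp S$ generates a dense subgroup of $K$.
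\end{corollary}

\begin{proof}
Apply Theorem \ref{structure} to this subgroup with $r=1/10$, and note that $\fs\subseteq\fl$.
\end{proof}

Even for matrices one gets a statement that finite-dimensional Lie theory does not provide.

\begin{corollary}\label{words}
For all $t\in\R$ and $\varepsilon>0$ there is a word $w$ in the free group on two letters such that
$$
\|w(e^a,e^b)-e^{t[a,b]}\|<\varepsilon
$$
for all skew-adjoint elements $a,b$ of norm at most $1/21$ in every unital $C^*$-algebra.
\end{corollary}

\begin{proof}
Each such pair generates a separable unital $C^*$-algebra, so it suffices to consider operators on $\ell^2$. Apply Theorem \ref{main} to the direct sum of all such pairs of operators, using twice the operator norm on the Lie algebra.
\end{proof}

Corollary \ref{Jordan} reduces the study of $\Zg$ to abelian subgroups. This allows us to prove a non-commutative version of Fact \ref{ADGfact}.

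\begin{theorem}\label{c0}
For a balanced Banach--Lie group $K$, the following are equivalent:
\begin{itemize}
\item[(i)] $K$ satisfies $\Zg$;
\item[(ii)] no abelian subalgebra of $\fk$ is isomorphic to $c_0$ as a Banach space.
\end{itemize}
\end{theorem}

Section \ref{S:c0} contains the proof.

Our last theorem needs no balancedness. It derives local compactness from the absence of a single zero-dimensional group.

\begin{theorem}\label{noZ}
For a closed subgroup $G$ of a Banach--Lie group, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has no infinite discrete cyclic subgroup;
\item[(ii)] $G$ is a Lie group, its identity component $G_0$ is compact, and $G/G_0$ is torsion.
\end{itemize}
The same equivalence holds for every complete abelian UFSS group $G$.
\end{theorem}

We prove it in Section \ref{S:noZ}. In particular, closed torsion subgroups of Banach--Lie groups are discrete, and every non-discrete closed subgroup contains a closed copy of $\Z$ or $\T$.

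\begin{corollary}\label{compactLie}
Let $G$ be a connected closed subgroup of a Banach--Lie group, or a sequentially complete abelian UFSS group. Then $G$ is a compact Lie group if and only if it has no infinite closed zero-dimensional subgroups.
\end{corollary}

\begin{proof}
Necessity follows from Cartan's theorem. For sufficiency, note that discrete subgroups are closed, and that UFSS groups are metrizable, so that $G$ is complete. Thus Theorem \ref{noZ} applies. In the abelian case it gives $G\cong\T^n\times D$ with $D$ discrete, and $D$ must be finite.
\end{proof}

So \cite[Question 9.3]{DS} has a positive answer for UFSS groups. Example \ref{Q93} shows that the answer in general is negative, even for Polish NSS groups.

\section{Small isometric automorphisms fix local subgroups without segments}\label{S:key}

The core of the paper is the following statement. It may be viewed as a non-linear, infinite-dimensional crystallographic restriction.

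\begin{theorem}\label{key}
Let $A$ be a derivation of a Banach--Lie algebra $\fa$ such that $\|A\|\le1/10$ and $\alpha=e^A$ is an isometry. Let $\Lambda$ be a closed local subgroup of radius $1/10$ with $\alpha(\Lambda)=\Lambda$. If $\Lambda$ has no segments, then $\alpha(y)=y$ for all $y\in\Lambda$.
\end{theorem}

In finite dimensions one finds a segment by taking a limit of the directions of small elements. As spheres are not compact here, we construct elements whose directions converge. We do so by dividing repeatedly by $2$, with the help of polynomials in $\alpha$ having integer coefficients. These polynomials come from the Bernstein--Kantorovich approach to approximation with integer coefficients; see \cite{Fer}.

We keep the notation of the theorem throughout this section, and put $D=\alpha-1$. Then $\|D\|<0.11$ and $D=JA$, where $J=\sum_{k\ge0}A^k/(k+1)!$ satisfies $\|J\|,\|J^{-1}\|\le2$. The letters $C,C_0,C_1$ denote absolute constants, and $C$ may change from line to line.

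We first recall the standard functional calculus for a bounded one-parameter group. Note that $\|e^{tA}\|\le2$ for all $t\in\R$. Call $f$ a {\em symbol\/} if $f(s)=\int e^{ist}\,d\mu(t)$ for a finite real measure $\mu$ on $\R$, and put $f[A]=\int e^{tA}\,d\mu(t)$. The map $f\mapsto f[A]$ is a homomorphism of real algebras, it sends $e^{is}$ to $\alpha$, and $\|f[A]\|\le2\|\mu\|$. If $f$ is of class $C^1$, $f,f'\in L^2(\R)$ and $f(-s)=\overline{f(s)}$, then $f$ is a symbol with $\|\mu\|\le C(\|f\|_2+\|f'\|_2)$, by Plancherel's theorem and the Cauchy--Schwarz inequality.

Let $I=[-1/2,1/2]$. Fix a smooth even function $\chi:\R\to[0,1]$ supported in $I$ and equal to $1$ on $[-1/4,1/4]$. Every matrix coefficient of $e^{tA}$ is bounded on $\R$ and entire of exponential type at most $1/10$. By the Paley--Wiener--Schwartz theorem, its Fourier transform is supported in $[-1/10,1/10]$. Hence $\chi[A]=1$, and integration by parts gives $(is\chi(s))[A]=A$. Since $f[A]=(\chi f)[A]$, every symbol $f$ of class $C^1$ satisfies
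\begin{equation}\label{calc}
\|f[A]\|\le C\max_I(|f|+|f'|).
\end{equation}

\begin{lemma}\label{filter}
There is $C_0\ge1$ such that, for every $\lambda>0$, the operator $\Pi_\lambda=(1-\chi(s/\lambda))[A]$ and a suitable operator $R_\lambda$ satisfy
$$
\|\Pi_\lambda\|\le C_0,\qquad\|D(1-\Pi_\lambda)\|\le C_0\lambda,\qquad R_\lambda D\Pi_\lambda=\Pi_\lambda,\qquad\|R_\lambda\|\le C_0/\lambda.
$$
\end{lemma}

\begin{proof}
The functions $h(s)=is\chi(s)$ and $\psi(s)=(1-\chi(2s))/(is)$ are symbols. We have $D(1-\Pi_\lambda)=\lambda J\,h(s/\lambda)[A]$. Put $R_\lambda=\lambda^{-1}J^{-1}\psi(s/\lambda)[A]$. The identity $is\,\psi(s)(1-\chi(s))=1-\chi(s)$ gives $R_\lambda D\Pi_\lambda=\Pi_\lambda$. The three estimates hold because dilating a symbol does not change the norm of its measure.
\end{proof}

For $y\in\Lambda$ let $\delta(y)=\alpha(y)*(-y)$. Since $[\alpha(y),y]=[Dy,y]$, inequality \eqref{bch} gives
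\begin{equation}\label{delta}
\|\delta(y)-Dy\|\le\|y\|\,\|Dy\|.
\end{equation}
Therefore $\|\delta(y)\|\le\|y\|/8$ and $\delta(y)\in\Lambda$. Moreover, $\delta(y)=0$ only if $Dy=0$. Define
$$
\kappa(r)=\sup\{\|Dy\|/\|y\|:y\in\Lambda,\ 0<\|y\|\le r\},
$$
where $\sup\emptyset=0$.

\begin{lemma}\label{slow}
If $\kappa(r)\to0$ as $r\to0$, then $\kappa(r)=0$ for some $r>0$.
\end{lemma}

\begin{proof}
Choose $r\le1/(8C_0)$ such that $\kappa=\kappa(r)\le1/(16C_0^2)$, and suppose that $\kappa>0$. Let $\Pi$ and $R$ be given by Lemma \ref{filter} for $\lambda=\kappa/(2C_0)$. Then $\|D(1-\Pi)\|\le\kappa/2$ and $\|R\|\le2C_0^2/\kappa$.

Take $y\in\Lambda$ with $\|y\|\le r$. Put $y_j=\delta^j(y)$ and $e_j=y_{j+1}-Dy_j$. By \eqref{delta},
$$
\|y_j\|\le(2\kappa)^j\|y\|\qquad\text{and}\qquad\|e_j\|\le\kappa\|y_j\|^2.
$$
Iterating the identity $D\Pi y_j=RD\Pi y_{j+1}-\Pi e_j$, we get
$$
D\Pi y=R^ND\Pi y_N-\sum_{j<N}R^j\Pi e_j.
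$$
Since $\|y_{j+1}\|\le2\kappa(\|y_j\|)\|y_j\|$, our hypothesis makes $\|y_N\|$ decrease faster than any geometric sequence. So the first term tends to $0$, and
$$
\|D\Pi y\|\le C_0\kappa\|y\|^2\sum_{j\ge0}(8C_0^2\kappa)^j\le2C_0r\kappa\|y\|\le\kappa\|y\|/4.
$$
Thus $\|Dy\|\le\frac34\kappa\|y\|$ for every such $y$, contrary to the definition of $\kappa$.
\end{proof}

\begin{lemma}\label{fast}
Suppose that for some $\kappa>0$ there are arbitrarily small non-zero $y\in\Lambda$ with $\|Dy\|\ge\kappa\|y\|$. Then $\Lambda$ has a segment.
\end{lemma}

\begin{proof}
In this proof $n\ge2$ ranges over the powers of $2$. Put
$$
B=2-\alpha-\alpha^{-1},\qquad F_n=1-(1-B)^n-B^n,\qquad\Phi_n=F_n^{50n}.
$$
The binomial coefficients $\binom nk$ with $0<k<n$ are even. Hence $F_n/2$ is a Laurent polynomial in $\alpha$ with {\em integer\/} coefficients. Their absolute values add up to at most $(1+3^n+4^n)/2\le4^n$.

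\begin{claim}\label{symbols}
{\rm (a)} $\|F_n^i\|\le C_1n^2$ for $0\le i\le50n$.

{\rm (b)} $\|(1-\Phi_{8n})\Phi_n\|\le Cn^{-4}$.

{\rm (c)} For each fixed $\lambda>0$, $\|\Pi_\lambda(1-\Phi_n)\|\to0$ as $n\to\infty$.
\end{claim}

\begin{proof}
The operators $B$, $F_n$ and $\Phi_n$ have the symbols $\beta(s)=2-2\cos s$, $f_n=1-q^n-\beta^n$ and $\varphi_n=f_n^{50n}$, where $q=1-\beta$. On $I$ we have $0\le\beta\le1/4$ and $|\beta'|\le1$. So
$$
0\le f_n\le1-q^n,\qquad1-f_n\le2q^n,\qquad|f_n'|\le2nq^n.
$$
Now \eqref{calc} gives (a). These inequalities also yield, on $I$,
$$
|\varphi_n|+|\varphi_n'|\le Cn^2e^{-nq^n},\qquad|1-\varphi_n|+|\varphi_n'|\le Cn^2q^n.
$$
With $\xi=q^n$, the function $(1-\varphi_{8n})\varphi_n$ and its derivative are therefore bounded by $Cn^4\xi^8e^{-n\xi}\le Cn^{-4}$. This proves (b). Finally, $1-\chi(s/\lambda)$ vanishes for $|s|\le\lambda/4$, and $q$ is bounded away from $1$ on the rest of $I$. This proves (c).
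\end{proof}

The next claim says that $2^{-50n}\Phi_n$ can be applied inside $\Lambda$, with a small relative error.

\begin{claim}\label{divide}
For all large $n$ and every $y\in\Lambda$ with $\|y\|\le2^{-6n}$, there is $y'\in\Lambda$ such that
$$
\|2^{50n}y'-\Phi_ny\|\le2^{-n}\|y\|\qquad\text{and}\qquad\|y'\|\le2^{-48n}.
$$
\end{claim}

\begin{proof}
First let $z\in\Lambda$ and $4^n\|z\|\le1/40$. Write $F_nz/2$ as a sum of at most $4^n$ terms of the form $\pm\alpha^kz$. These terms belong to $\Lambda$. Multiply them one after another using $*$. By \eqref{bch} and induction on $l$, the product of the first $l$ terms differs from their sum by at most $l^2\|z\|^2$, has norm at most $2l\|z\|\le1/20$, and lies in $\Lambda$. The full product $w(z)\in\Lambda$ thus satisfies
\begin{equation}\label{word}
\|2w(z)-F_nz\|\le2\cdot16^n\|z\|^2.
\end{equation}

Put $N=C_1n^2\ge1$, $y_0=y$, $y_{i+1}=w(y_i)$ and $u_i=2^iy_i$. We show by induction on $i\le50n$ that $y_i$ is defined and
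\begin{equation}\label{block}
\|u_i-F_n^iy\|\le2^{-n}\|y\|.
\end{equation}
Suppose that this holds for all indices $l<i$. Then $\|u_l\|\le2N\|y\|$, so $4^n\|y_l\|\le1/40$ when $n$ is large, and $y_{l+1}$ is defined. By \eqref{word},
$$
\|u_{l+1}-F_nu_l\|\le2^{1-l}16^n\|u_l\|^2\le2^{3-l}16^nN^2\|y\|^2.
$$
Summing over $l<i$ and using Claim \ref{symbols}(a), we obtain
$$
\|u_i-F_n^iy\|\le16N^316^n\|y\|^2\le2^{5n}\|y\|^2\le2^{-n}\|y\|
$$
for large $n$. This proves \eqref{block}. The element $y'=y_{50n}$ is as required, since $\|y'\|\le2^{-50n}\cdot2N\|y\|$.
\end{proof}

Let $\Pi=\Pi_\lambda$, where $\lambda=\kappa/(2C_0)$. If $\|Dy\|\ge\kappa\|y\|$, then $\|D\Pi y\|\ge\kappa\|y\|/2$. By Claim \ref{symbols}(c), for all large $n$ and all such $y$ we get $\|D\Pi\Phi_ny\|\ge\kappa\|y\|/4$. Hence
\begin{equation}\label{lower}
\|\Phi_ny\|\ge c\|y\|,\qquad\text{where }c=\kappa/(4C_0).
\end{equation}

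Fix a power $n_0$ of $2$, large in terms of $\kappa$, and put $n_j=8^jn_0$. Choose a non-zero $z_0\in\Lambda$ with $\|z_0\|\le2^{-6n_0}$ and $\|Dz_0\|\ge\kappa\|z_0\|$. Given $z_j\in\Lambda$ with $\|z_j\|\le2^{-6n_j}$, let $z_{j+1}=z_j'$ be provided by Claim \ref{divide} for $n=n_j$. Then $\|z_{j+1}\|\le2^{-6n_{j+1}}$, so the construction continues.

Put $m_j=2^{50(n_0+\dots+n_{j-1})}$ and $v_j=m_jz_j$. We have
$$
v_{j+1}=\Phi_{n_j}v_j+E_j,\qquad\|E_j\|\le2^{-n_j}\|v_j\|.
$$
Consequently,
$$
v_{j+2}-v_{j+1}=(\Phi_{n_{j+1}}-1)\Phi_{n_j}v_j+(\Phi_{n_{j+1}}-1)E_j+E_{j+1},
$$
and parts (a) and (b) of Claim \ref{symbols} give
\begin{equation}\label{cauchy}
\|v_{j+2}-v_{j+1}\|\le Cn_j^{-4}\|v_j\|.
\end{equation}
As $n_0$ is large, \eqref{lower} gives $\|v_1\|\ge c\|v_0\|/2>0$, and we may assume that
$$
\max\{2,2/c\}\sum_{j\ge0}Cn_j^{-4}\le1/2.
$$
Induction using \eqref{cauchy} now shows that $\|v_j-v_1\|\le\|v_1\|/2$ for all $j\ge1$. Thus the $v_j$ are bounded, and by \eqref{cauchy} they converge to some $v\ne0$.

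If $tv\in U$, then $\lfloor tm_j\rfloor z_j\to tv$. An integer multiple of an element of $\Lambda$ belongs to $\Lambda$ as long as it lies in $U$. Since $\Lambda$ is closed in $U$, we conclude that $tv\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{fast}, $\kappa(r)\to0$ as $r\to0$. By Lemma \ref{slow}, $\alpha$ fixes all sufficiently small elements of $\Lambda$. We finish with a version of Frobenius's argument.

For every $y\in\Lambda$, the element $\delta^j(y)$ is fixed by $\alpha$ when $j$ is large. So it suffices to show that $y\in\Lambda$ is fixed whenever $w=\delta(y)$ is. By \eqref{assoc},
$$
\alpha^{k+1}(y)*(-y)=\alpha\bigl(\alpha^k(y)*(-y)\bigr)*w.
$$
Hence $\alpha^k(y)*(-y)=kw$ for all $k\ge1$, by induction. The left-hand side is bounded, because $\alpha$ is an isometry. Therefore $w=0$, and $Dy=0$ by \eqref{delta}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{structure}}\label{S:main}

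We first factor out the one-parameter subgroups. This is done in the Lie algebra, since the group they generate need not be closed.

\begin{lemma}\label{quot}
Let $G$ be a closed subgroup of $K$, and let $\fb$ be a subalgebra of $\fk$ which is a Banach--Lie algebra under a norm $|\cdot|\ge\|\cdot\|$. For $0<r\le1/10$ put
$$
\fg=\fb\cap L(G),\qquad\Gamma=\{y\in\fb:|y|<r,\ \exp y\in G\}.
$$
Let $\fn$ be the normalizer of $\fg$ in $\fb$, and let $\pi:\fn\to\fn/\fg$ be the quotient map. Then $\Gamma\subseteq\fn$, the set $\Lambda=\pi(\Gamma)$ is a closed local subgroup of radius $r$ without segments, and
\begin{equation}\label{sat}
\Gamma=\{y\in\fn:|y|<r,\ \pi(y)\in\Lambda\}.
\end{equation}
\end{lemma}

\begin{proof}
The subalgebras $\fg$ and $\fn$ are closed in $\fb$. For $y\in\Gamma$, the operator $e^{\ad y}$ on $\fb$ is the restriction of $\Ad(\exp y)$, so it preserves $\fg$. Then so does its logarithm $\ad y$, which is a convergent power series in $e^{\ad y}-1$. Thus $\Gamma\subseteq\fn$.

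Suppose that $y,z\in\fn$, $|y|+|z|<\log2$ and $\pi(y)=\pi(z)$. Then $\pi((-y)*z)=0$, so $\exp(-y)\exp z\in G$. Hence $\exp y\in G$ if and only if $\exp z\in G$. This gives \eqref{sat}.

The open map $\pi$ sends the ball $U_r$ of $\fn$ onto the ball $U_r$ of $\fn/\fg$. By \eqref{sat}, $U_r\setminus\Lambda=\pi(U_r\setminus\Gamma)$, which is open. Next, let $y,z\in\Gamma$ and $\pi(y)*\pi(z)\in U_r$. Choose $w\in\fn$ with $|w|<r$ and $\pi(w)=\pi(y*z)$. Since $|y*z|+|w|<\log2$, the previous paragraph shows that $w\in\Gamma$. So $\Lambda$ is a closed local subgroup.

Finally, let $w\in\fn$ and suppose that $t\pi(w)\in\Lambda$ for all small $t$. By \eqref{sat}, $\exp(tw)\in G$ for all small $t$. Hence $w\in\fg$ and $\pi(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=\Ad(\exp a)=e^{\ad a}$, and define
$$
|y|=\sup_{n\in\Z}\|\alpha^ny\|,\qquad\fb=\{y\in\fk:|y|<\infty\}.
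$$
Then $\fb$ is a Banach--Lie algebra on which $\alpha$ acts isometrically. Apply Lemma \ref{quot} with $r=1/10$. We have $|a|=\|a\|$, so $a,b\in\Gamma$ by \eqref{bounded}. The automorphism $\alpha$ maps each of $\Gamma$, $\fg$ and $\fn$ onto itself. It therefore induces an isometry of $\fn/\fg$ mapping $\Lambda$ onto itself. This isometry is $e^A$, where $A=\ad\pi(a)$ has norm less than $1/10$.

Theorem \ref{key} gives $(e^A-1)\pi(b)=0$. As $e^A-1=JA$ with $J$ invertible, we get $\pi([a,b])=A\pi(b)=0$. Thus $[a,b]\in L(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Choose $\varepsilon<1/10$ such that $\exp$ maps $U_{2\varepsilon}$ homeomorphically onto an open set. Since $G$ is balanced, for every small $r\le\varepsilon$ all $G$-conjugates of $\exp\Gamma_r(G)$ lie in $\exp U_\varepsilon$. Let $a,b\in\Gamma_r(G)$ and $b_n=e^{n\ad a}b$. If $b_n\in U_\varepsilon$, then $b_{n\pm1}\in U_{2\varepsilon}$ and $\exp b_{n\pm1}\in\exp U_\varepsilon$, so $b_{n\pm1}\in U_\varepsilon$. Hence \eqref{bounded} holds. If $\Ad(G)$ consists of isometries, then \eqref{bounded} holds already for all $a,b\in\Gamma_{1/10}(G)$.

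By Theorem \ref{main}, $[a,b]\in L(G)$ for all $a,b\in\Gamma_r(G)$. As $L(G)$ is a closed subspace, $[\fl,\fl]\subseteq L(G)$. The inclusion $L(G)\subseteq\fl$ holds because $L(G)\cap U_r\subseteq\Gamma_r(G)$. This proves (i). Lemma \ref{quot} with $\fb=\fl$ gives (ii).
\end{proof}

\section{Proof of Theorem \ref{c0}}\label{S:c0}

\begin{proof}[Proof of {\rm(ii)$\to$(i)}]
Let $H$ be a non-discrete closed zero-dimensional subgroup of $K$. Then $L(H)=\{0\}$. By Theorem \ref{structure}, for small $r$ the set $\Gamma=\Gamma_r(H)$ is a non-discrete zero-dimensional closed local subgroup of a closed abelian subalgebra $\fl$. We show that $\fl$ contains $c_0$, by a local version of the idea behind Fact \ref{ADGfact}.

Choose a clopen subset $O$ of $\Gamma$ with $0\in O\subseteq U_{r/3}$. It is closed in $\fl$. We construct $x_1,x_2,\dots$ such that the set $S_n$ of all subsums of $x_1,\dots,x_n$ lies in $O$ and has distance less than $1/n$ from $\Gamma\setminus O$. Start with $S_0=\{0\}$. Given $S_{n-1}$, pick $y\in\Gamma$ with $0<\|y\|<\min\{1/n,r/3\}$. Let $k$ be the largest integer such that $S_{n-1}+jy\subseteq O$ for $0\le j\le k$. Then $S_{n-1}+(k+1)y$ meets $\Gamma\setminus O$, so $x_n=ky$ works.

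If $\sum x_n$ converged unconditionally, then the closure of $\bigcup_nS_n$ would be a compact subset of $O$ at distance $0$ from $\Gamma\setminus O$, which is impossible. So the series has bounded finite subsums but does not converge unconditionally. By the Bessaga--Pe{\l}czy\'nski theorem \cite{BP}, a Banach space carrying such a series contains $c_0$.
\end{proof}

In the converse direction the difficulty is that the exponential map may wind a copy of $c_0$ densely around a larger group. Balancedness is not used here.

\begin{proof}[Proof of {\rm(i)$\to$(ii)}]
Suppose that $E$ is an abelian subalgebra isomorphic to $c_0$. Choose a basis $(e_\gamma)_{\gamma\ge1}$ of $E$ and $\theta\in(0,1]$ such that
$$
\theta\max|c_\gamma|\le\Bigl\|\sum c_\gamma e_\gamma\Bigr\|\le\max|c_\gamma|.
$$
Let $\exp$ map $U_{3\rho}$ homeomorphically onto an open set. For $s\in E$ define $\nu(s)=\|w\|$ if $\exp s=\exp w$ with $w\in U_\rho$, and $\nu(s)=\rho$ if there is no such $w$. Any such $w$ commutes with $E$, since $\Ad(\exp z)w=w$ for small $z\in E$ by the injectivity of $\exp$. It follows that $\nu$ is $1$-Lipschitz.

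\begin{claim}\label{nu}
If $s\in E$ and $|c|\le\rho$, then $\liminf_\gamma\nu(s+ce_\gamma)\ge\max\{\nu(s),\theta|c|/2\}$.
\end{claim}

\begin{proof}
Suppose that $\exp(s+ce_\gamma)=\exp w_\gamma$ with $\|w_\gamma\|\le d<\rho$ for infinitely many $\gamma$. The vectors $w_\gamma-ce_\gamma\in U_{2\rho}$ all have exponential $\exp s$, so they are equal to a single vector $w$. Since $e_\gamma\to0$ weakly, $\nu(s)\le\|w\|\le d$. Comparing two indices gives $\theta|c|\le2d$.
\end{proof}

Enumerate the pairs $(i,l)$ with $i\ge1$, $l\ge0$ as $\tau=1,2,\dots$, so that $(i,l)$ precedes $(i,l+1)$. For a finitely supported integer sequence $\bn=(n_i)$ and $\tau=(i,l)$, put $c_\tau(\bn)=\rho\,2^{-i-l}n_i$. We choose distinct indices $\gamma(\tau)$ by induction, writing $s_\tau(\bn)=\sum_{\sigma\le\tau}c_\sigma(\bn)e_{\gamma(\sigma)}$.

At step $\tau$, consider those $\bn$ for which $|c_\sigma(\bn)|\le\rho$ for all $\sigma\ge\tau$. This condition bounds each coordinate $n_i$, so these $\bn$ give only finitely many pairs $(s_{\tau-1}(\bn),c_\tau(\bn))$. By Claim \ref{nu} we can choose $\gamma(\tau)$ so that all of them satisfy
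\begin{equation}\label{keep}
\nu(s_\tau(\bn))\ge\max\{\nu(s_{\tau-1}(\bn)),\theta|c_\tau(\bn)|/2\}-2^{-\tau}\theta\rho/8.
\end{equation}

Let $s(\bn)=\lim_\tau s_\tau(\bn)$ and $h(\bn)=\max_i\rho2^{-i}|n_i|$. The vectors $s(\bn)$ form a subgroup $S$ of $E$, and $\theta h(\bn)\le\|s(\bn)\|\le h(\bn)$. Suppose that $h(\bn)>\rho/2$, and let $\tau=(i,l)$ be the last index with $|c_\tau(\bn)|>\rho/2$. Then $|c_\tau(\bn)|\le\rho$, since $(i,l+1)$ comes later. So \eqref{keep} applies from step $\tau$ onwards, and it gives $\nu(s(\bn))\ge\theta\rho/8$.

We have shown that $s\in S$ and $\nu(s)<\theta\rho/8$ imply $\|s\|\le\rho/2$. Consequently the closure $H$ of $\exp S$ satisfies $\Gamma_r(H)=\overline S\cap U_r$ for $r=\theta\rho/8$. The group $\overline S$ is topologically isomorphic to $\{z\in c_0:z_i\in2^{-i}\Z\}$. The latter group is not discrete. Its closed balls of positive radius $d$ about $0$ are open, because a point has only finitely many coordinates exceeding $d/2$ in absolute value, and each coordinate is locally constant. Thus $H$ is non-discrete and zero-dimensional, and $K$ fails $\Zg$.
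\end{proof}

\section{Proof of Theorem \ref{noZ}}\label{S:noZ}

We begin with the abelian case. The construction resembles that of badly approximable numbers by Schmidt's game \cite{Sch}.

\begin{lemma}\label{abelian}
A complete abelian UFSS group $G$ that is not locally compact has an infinite discrete cyclic subgroup.
\end{lemma}

\begin{proof}
We use additive notation. Let $V$ be a closed symmetric neighbourhood witnessing the UFSS property. Choose $m\ge2$ with $V_m+V_m\subseteq V$, and put $W_j=V_{m^j}$. These closed symmetric sets form a base at $0$, and $W_{j+1}+W_{j+1}\subseteq W_j$. For $n\ge1$ let $e=e(n)$ be the integer with $m^{e-1}<n\le m^e$. Then:
\begin{itemize}
\item[(a)] if $x\in W_j$ and $j\ge e$, then $nx\in W_{j-e}$;
\item[(b)] if $x\in W_{e+1}$ and $nx\in W_{l+2}$ with $l\ge0$, then $x\in W_{l+e}$.
\end{itemize}
Item (a) is clear. For (b), write $k\le m^{l+e}$ as $k=pn+q$ with $0\le q<n$. Then $p<m^{l+1}$, so $kx=p(nx)+qx\in V_m+V_m\subseteq V$.

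If $W_J$ were covered by finitely many translates of $W_{J+1}$ for all large $J$, then $G$ would be locally precompact, hence locally compact. So for arbitrarily large $J$ there is an infinite set $S\subseteq W_J$ whose non-zero differences lie outside $W_{J+1}$. For $2\le j\le J$, items (a) and (b) show that $m^{J-j}S$ is an infinite subset of $W_j$ whose non-zero differences lie outside $W_{j+3}$. Fix such a set $S_j$ for every $j\ge2$.

Put $j_i=8i+9$ for $i\ge0$. We choose $v_i\in S_{j_i}$ inductively so that $x_i=v_0+\dots+v_i$ satisfies
\begin{equation}\label{game}
nx_i\notin W_{j_i-e(n)+6}\qquad\text{whenever }8i\le e(n)\le8i+7.
\end{equation}
To see that this is possible, fix such an $n$ and write $j=j_i$, $e=e(n)$. If two distinct candidates $v,v'\in S_j$ both violated \eqref{game}, then $n(v-v')\in W_{j-e+5}$. Since $v-v'\in W_{j-1}\subseteq W_{e+1}$, item (b) would give $v-v'\in W_{j+3}$, a contradiction. So each of the finitely many $n$ excludes at most one candidate.

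The sequence $x_i$ converges to some $x$, and $x-x_i\in W_{j_i+7}$. For $n$ as in \eqref{game}, item (a) gives $n(x-x_i)\in W_{j_i-e(n)+7}$. By \eqref{game}, $nx$ does not belong to this set. As $j_i-e(n)\le9$, we conclude that $nx\notin W_{16}$ for all $n\ge1$.
\end{proof}

The implication (ii)$\to$(i) of Theorem \ref{noZ} is clear, because (ii) makes every cyclic subgroup relatively compact.

Assume (i). It suffices to prove that $G$ is a Lie group. Indeed, a non-compact connected Lie group contains a closed copy of $\R$, so $G_0$ is then compact. An element of infinite order in $G/G_0$ would lift to a generator of a discrete copy of $\Z$. If $G$ is a complete abelian UFSS group, then it is locally compact and NSS by Lemma \ref{abelian}, hence a Lie group.

Now let $G$ be a closed subgroup of $K$, and put $\fg=L(G)$. By Lemma \ref{abelian} and Fact \ref{basic}(c), every closed abelian subgroup of $G$ is a finite-dimensional Lie subgroup. By the previous paragraph, the connected ones are tori, and every cyclic subgroup of $G$ is relatively compact. In particular, all abelian subalgebras of $\fg$ are finite-dimensional.

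\begin{claim}\label{findim}
$\fg$ is finite-dimensional.
\end{claim}

\begin{proof}
Let $\ft$ be a maximal abelian subalgebra of $\fg$. The closure $T$ of $\exp\ft$ is a torus with $L(T)=\ft$. The representation $\Ad$ of $T$ on the complexification $\fg_\C$ is norm-continuous. So its weights are equicontinuous, hence finite in number, and $\fg_\C$ is the direct sum of the weight spaces $\fg_\omega$. The space of weight zero is $\ft_\C$, by maximality.

Suppose that $\fg$ is infinite-dimensional. Then there is a weight $\omega\ne0$ such that $\fg_\omega$ is infinite-dimensional and $\fg_{2\omega}$ is finite-dimensional. The real space $P=\fg\cap(\fg_\omega\oplus\fg_{-\omega})$ is infinite-dimensional, while $[P,P]$ lies in the finite-dimensional space $\fg_{2\omega}+\ft_\C+\fg_{-2\omega}$. So the centralizer of each element of $P$ has finite codimension in $P$. We can therefore choose infinitely many linearly independent commuting vectors in $P$, a contradiction.
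\end{proof}

\begin{claim}\label{isLie}
$G$ is a Lie subgroup of $K$.
\end{claim}

\begin{proof}
Suppose not. We construct pairwise commuting $a_k\in\Gamma_{1/(10k)}(G)\setminus\fg$ for $k\ge1$. Given $a_1,\dots,a_{k-1}$, let $Q$ be the closed subgroup generated by their exponentials. It is compact, being a product of finitely many commuting compact groups. Put $M=\max_{g\in Q}\|\Ad(g)\|$, and choose $y\in\Gamma_{1/(10kM)}(G)\setminus\fg$.

By Theorem \ref{main}, $[a_i,y]\in\fg$ for $i<k$. Since $\ad a_i$ and $\Ad(Q)$ preserve $\fg$, it follows that $\Ad(g)y\in y+\fg$ for every $g\in Q$. Let $a_k$ be the average of $\Ad(g)y$ with respect to the Haar measure of $Q$. Then $a_k\in y+\fg$ and $\|a_k\|<1/(10k)$. So $a_k\notin\fg$, and $\exp a_k\in G$ by Lemma \ref{quot} with $\fb=\fk$. Moreover, $e^{\ad a_i}a_k=a_k$ for $i<k$, which gives $[a_i,a_k]=0$ as in the proof of Theorem \ref{main}.

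The closed subgroup $H$ generated by all $\exp a_k$ is abelian, so it is a Lie subgroup. Since $a_k\to0$, we get $a_k\in L(H)\subseteq\fg$ for large $k$, a contradiction.
\end{proof}

Claims \ref{findim} and \ref{isLie} show that $G$ is a Lie group. This proves Theorem \ref{noZ}.\qed

\section{Examples delimiting the main results}

\begin{example}\label{Heis}
{\em A nilpotent Banach--Lie group may have a totally disconnected closed subgroup without open abelian subgroups.} Let $K=c_0\times c_0\times c_0$ with the product
$$
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
$$
and let $G$ consist of the triples with $x_k,y_k\in k^{-1}\Z$ and $z_k\in k^{-2}\Z$ for all $k$. Then $G$ is closed and totally disconnected. The elements $(k^{-1}e_k,0,0)$ and $(0,k^{-1}e_k,0)$ tend to the identity and do not commute.
\end{example}

The next example gives a negative answer to \cite[Question 9.3]{DS}. It also shows that UFSS cannot be weakened to ``locally minimal and NSS'' in Theorem \ref{noZ} and Corollary \ref{compactLie}.

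\begin{example}\label{Q93}
{\em There is a locally minimal Polish abelian NSS group that has no infinite closed zero-dimensional subgroups and is not a Lie group.}

Choose inductively numbers $\eta_k\in(0,1]$ and increasing primes $p_k$ such that
$$
(p_1\cdots p_{k-1})^{\eta_k}\le2\qquad\text{and}\qquad p_k^{-\eta_k}<1/k.
$$
Let $Z_k$ be the subgroup of order $p_k$ of $\R/\Z$, with the norm $|t|_k=\operatorname{dist}(t,\Z)^{\eta_k}$. Its generator $g_k=1/p_k$ has norm less than $1/k$, and some multiple of $g_k$ has norm at least $1/3$. Define
$$
G=\Bigl\{x\in\prod_kZ_k:|x|=\sum_k|x_k|_k<\infty\Bigr\}.
$$
This Polish group is non-discrete and totally disconnected, so it is not a Lie group.

{\em Closed subgroups.} Let $x\in G$ and $l\le k$. Choose $1\le n\le p_1\cdots p_k$ congruent to $1$ modulo $p_l$ and to $0$ modulo the other primes $p_i$ with $i\le k$. Viewing $x_l$ as an element of $G$, we have
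$$
|nx-x_l|\le\sum_{i>k}n^{\eta_i}|x_i|_i\le2\sum_{i>k}|x_i|_i.
$$
The right-hand side tends to $0$ as $k\to\infty$. Hence every closed subgroup $H$ consists of all elements supported in some set $S$ of indices. In particular, the ball $\{|x|\le1/4\}$ contains no non-trivial subgroup.

If $H$ is infinite, then so is $S$, and Erd\H{o}s's argument \cite{Erd} shows that $H$ is not zero-dimensional. Indeed, suppose that $O$ is clopen in $H$ and $0\in O\subseteq\{|x|<1/3\}$. Start with $y=0$ and run through $k\in S$ in increasing order. At step $k$, replace $y\in O$ by an element $y+jg_k\in O$ such that $y+(j+1)g_k\notin O$. The norms of the resulting elements are bounded, so these elements converge. Their limit lies in the closures of both $O$ and $H\setminus O$, a contradiction.

{\em Local minimality.} Let $\sigma$ be a coarser Hausdorff group topology in which $V=\{|x|\le1\}$ is a neighbourhood of $0$. Given $\varepsilon>0$, choose an integer $m>2/\varepsilon$ and a symmetric $\sigma$-neighbourhood $W$ of $0$ whose $2m$-fold sum lies in $V$.

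Suppose that $W$ has an infinite $\varepsilon$-separated subset. For each $k$, two of its points agree in the first $k$ coordinates. So $W+W$ has elements of norm at least $\varepsilon$ whose supports start arbitrarily late. Choose such elements $d_1,\dots,d_m$ successively, so that the support of $d_j$ carries at most $1/(2m)$ of the sum defining $|d_1+\dots+d_{j-1}|$. Then $|d_1+\dots+d_m|\ge m\varepsilon-1>1$, a contradiction.

Thus $W$ is covered by finitely many balls of radius $\varepsilon$. It follows that every $\sigma$-convergent ultrafilter is Cauchy for the norm. It then converges in norm, and to the same point, because $\sigma$ is Hausdorff. Hence $\sigma$ is the norm topology.
\end{example}

\section{Open questions}

The proof of Theorem \ref{key} uses the linear structure of the ambient algebra. We do not know an intrinsic version of Corollary \ref{Jordan}. Recall from \cite{Tao} that a {\em Gleason metric\/} is a compatible left-invariant metric whose length function satisfies, for some constant $C$, the inequalities $|g^n|\ge n|g|/C$ when $n|g|\le1/C$, and $|ghg^{-1}h^{-1}|\le C|g|\,|h|$ when $|g|,|h|\le1/C$.

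\begin{question}
Does every complete totally disconnected group with a bi-invariant Gleason metric have an open abelian subgroup?
\end{question}

A positive answer to the next question would unify the two parts of Theorem \ref{noZ}, and would go further towards \cite[Question 9.4]{DS}.

\begin{question}
Is every complete UFSS group without infinite discrete cyclic subgroups a Lie group?
\end{question}

Balancedness enters only one of the implications in Theorem \ref{c0}.

\begin{question}
Does every Banach--Lie group whose Lie algebra has no subspace isomorphic to $c_0$ satisfy $\Zg$?
\end{question}

We have made no attempt to optimize the constants.

\begin{question}
(i) What is the largest radius that can replace $1/21$ in Corollary \ref{Jordan} for groups of unitaries?

(ii) For fixed $t$, how fast must the length of the word in Corollary \ref{words} grow as $\varepsilon\to0$?
\end{question}

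\end{document}
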